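\documentclass[a4paper]{article}

\usepackage{amsfonts, amssymb, amsthm, amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\loc}{\mathrm{loc}}
\let\div\relax\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\newcommand{\set}[2]{\left\{ #1 \colon #2 \right\}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Limits of $p$-harmonic maps need not be optimal Lipschitz extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sheffield and Smart asked whether a vector-valued Lipschitz map on the boundary of a domain has a canonical optimal extension. They proposed tightness as the notion of optimality, and they expected the minimisers of $\int |Du|^p \, dx$ to converge to an optimal extension as $p \to \infty$. For the map $g(x) = (x, x^2)$ on the unit circle in $\C$, and for its counterparts in all higher dimensions, we show that
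\begin{itemize}
\item the minimisers converge, but another extension has a strictly smaller derivative than the limit at every interior point, and
\item no tight extension has the symmetry of $g$, so that tight extensions cannot be chosen canonically.
\end{itemize}

The limit is identified by means of the conjugate function and the logarithmic transformation that links $\infty$-harmonic functions to the inverse mean curvature flow. This link also shows that extensions satisfying either of two alternative optimality conditions, proposed by Jensen and by Sheffield and Smart, do not exist in general.
\end{abstract}

\section{Introduction}

Let $\Omega \subseteq \R^n$ be a bounded open set and $g \colon \partial \Omega \to \R^m$ a Lipschitz map. By an \emph{extension} of $g$ we mean a Lipschitz map $u \colon \overline{\Omega} \to \R^m$ with $u = g$ on $\partial \Omega$. Writing $\Lip(u, A)$ for the Lipschitz constant on a set $A$, we call $u$ \emph{absolutely minimising} if $\Lip(u, V) = \Lip(u, \partial V)$ for every open set $V \subseteq \Omega$. For $m = 1$, this condition of Aronsson \cite{Aronsson:67} singles out exactly one extension, as shown by Jensen \cite{Jensen:93}. It is the $\infty$-harmonic one, and it is the limit as $p \to \infty$ of the minimisers of
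\[
E_p(u) = \int_\Omega |Du|^p \, dx
\]
for the given boundary values \cite{BDM:89}. Here and throughout, $|Du|$ is the operator norm.

For $m \ge 2$, the condition is too weak. Sheffield and Smart \cite{Sheffield-Smart:12} observed that the derivative of an absolutely minimising map can sometimes be decreased everywhere. In order to exclude such maps, they introduced the following notion, which compares the local Lipschitz constants
\[
Lu(x) = \inf_{r > 0} \Lip(u, \Omega \cap B_r(x)), \quad x \in \Omega.
\]

\begin{definition} \label{def:tight}
Let $u$ and $v$ be extensions of $g$. Then $v$ is \emph{tighter} than $u$ if
\[
\sup \set{Lu(x)}{Lv(x) < Lu(x)} > \sup \set{Lv(x)}{Lv(x) > Lu(x)},
\]
where $\sup \emptyset = 0$. An extension is \emph{tight} if no extension is tighter.
\end{definition}

On a finite graph, they proved that there is exactly one tight extension and that it is the limit of the discrete $p$-harmonic extensions. In $\R^n$, they characterised the tight maps within certain classes of smooth maps, and they constructed radially symmetric examples for $n = m = 2$. They left open whether every $g$ has a canonical optimal extension. They also expressed the expectation that the minimisers of $E_p$ converge to an optimal extension, noting that this is difficult to study because the operator norm is neither smooth nor strictly convex.

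Later work includes that of Daskalopoulos and Uhlenbeck \cite{DU:22}, who construct best Lipschitz maps between manifolds as limits of minimisers of the more regular functionals
\[
\tilde{E}_p(u) = \int_\Omega \tr\bigl((Du^T Du)^{p/2}\bigr) \, dx,
\]
and that of Katzourakis and Moser \cite{KM:25, Moser:26}, who use $p$-approximations to describe the set where the derivative is largest. Tightness concerns all levels of $|Du|$ simultaneously. To our knowledge, it has remained open whether the limits have this property.

We show that they do not. For $n \ge 2$, let $B$ be the open unit ball in $\R^n$. Define
\[
Q(x) = \sqrt{\frac{n}{n - 1}} \left(x \otimes x - \frac{|x|^2}{n} I\right),
\]
which takes values in the space $S_0$ of trace-free symmetric $(n \times n)$-matrices. We give $S_0$ the Hilbert--Schmidt norm and identify $\R^n \oplus S_0$ with $\R^m$ for $m = (n^2 + 3n - 2)/2$. Our boundary data are
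\begin{equation} \label{eqn:g}
g(x) = (x, Q(x)), \quad x \in \partial B.
\end{equation}
If $n = 2$, then $m = 4$, and up to an isometry we have $g(x) = (x, x^2)$ in complex notation.

\begin{theorem} \label{thm:limit}
Let $\Omega = B$ and let $g$ be given by \eqref{eqn:g}. For every $p \in [2, \infty)$, each of the functionals $E_p$ and $\tilde{E}_p$ has a unique minimiser in $W^{1, p}(B; \R^m)$ with boundary values $g$. As $p \to \infty$, both families of minimisers converge uniformly to the same map $u_\infty \in C^1(\overline{B}; \R^m)$, which is an absolutely minimising conformal embedding. There exists $v \in C^1(\overline{B}; \R^m)$ with $v = g$ on $\partial B$ and
\[
|Dv(x)| < |Du_\infty(x)| \quad \text{for every } x \in B.
\]
In particular, $u_\infty$ is not tight. If $n = 2$, then $u_\infty$ and $v$ are real analytic.
\end{theorem}

Thus the limit has precisely the defect that Definition \ref{def:tight} was designed to rule out. One might hope that a different construction will do better, but there is an obstruction.

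\begin{theorem} \label{thm:canonical}
Let $\Omega = B$ and let $g$ be given by \eqref{eqn:g}. If $u$ is an extension of $g$ such that $Lu(x)$ depends only on $|x|$, then $u$ is not tight.
\end{theorem}

Every rotation of $B$ changes $g$ only by an isometry of $\R^m$. Therefore, a rule for extending Lipschitz maps that commutes with the isometries of $\R^n$ and $\R^m$ must produce an extension $u$ with $Lu$ radial. By Theorem \ref{thm:canonical}, \emph{no such rule always gives tight extensions}. In this sense, the question about canonical optimal extensions has a negative answer. We stress that the theorem does not decide whether $g$ has a tight extension that breaks the symmetry. Nor do these two theorems cover maps into $\R^2$ or $\R^3$.

Sheffield and Smart anticipated that their definition might have to be modified, and they raised the question of existence for two alternatives. The first is due to Jensen. An extension $v$ is \emph{measure-tighter} than $u$ if there exists $t_0 > 0$ such that
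\begin{equation} \label{eqn:distribution}
|\{|Dv| \ge t\}| \le |\{|Du| \ge t\}|
\end{equation}
for all $t \ge t_0$, with strict inequality for $t = t_0$. For the second, we say that $v$ is \emph{$L^p$-tighter} than $u$ if $E_p(v) < E_p(u)$ for all sufficiently large $p$. We define \emph{measure-tight} and \emph{$L^p$-tight} extensions accordingly. For these notions, existence fails without any symmetry assumption, and already for $m = 1$.

\begin{theorem} \label{thm:alternatives}
Let $\Omega \subseteq \R^2$ be bounded and open. Suppose that $u \colon \overline{\Omega} \to \R$ is Lipschitz, and is smooth and $\infty$-harmonic in $\Omega$. If some streamline of $u$ in $\{\nabla u \neq 0\}$ has non-constant curvature, then $u|_{\partial \Omega}$ has no measure-tight extension and no $L^p$-tight extension.
\end{theorem}

For example, we may take Aronsson's function $x_1^{4/3} - x_2^{4/3}$ \cite{Aronsson:84} on a disk in the first quadrant. Its streamlines are arcs of astroids.

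The proofs build on an idea of Moser \cite{Moser:22}. A $p$-harmonic function $u_p$ in the plane has a conjugate function $v_p$ with $\nabla v_p = \pm |\nabla u_p|^{p - 2} \nabla^\perp u_p$. While $v_p$ degenerates as $p \to \infty$, the function $\frac{1}{1 - p} \log v_p$ does not. Under suitable assumptions, it converges to $-\log |\nabla u_\infty|$, which consequently solves the inverse mean curvature flow. This transformation goes back to \cite{Moser:07}, and Xu \cite{Xu:26} has recently developed the idea into a regularity theory for planar $\infty$-harmonic functions.

For maps into $\R^m$, the conjugate is vector-valued, so it has a direction as well as a size. In our situation, it is described by a function $P$ of the radius with values in $\R^2$. We find again that
\[
w_p = \frac{\log |P|}{1 - p} \to -\log |Du_\infty|.
\]
The limit is strictly decreasing in the radius, so $|P|$ grows at a rate proportional to $p$. As a result, the direction of $P$, which is an average over all smaller radii, is determined in the limit by the current radius alone. This forces the images of the spheres $\partial B_r(0)$ under $u_\infty$ to move by their mean curvature as $r$ decreases. That is, they shrink by steepest descent.

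But steepest descent is not the fastest way down. If the path is curved, then a small displacement towards the centre of curvature shortens it to first order, whereas the height changes only to second order. This is how we obtain $v$. A similar imbalance between first and second order effects underlies the `amplifier gadgets' in the work of Sheffield and Smart on infinite graphs. Theorem \ref{thm:canonical} holds because a symmetric tight extension would have to follow the steepest descent, too.

In Section \ref{sct:reduction}, we derive Theorems \ref{thm:limit} and \ref{thm:canonical} from a statement about the conjugate function, which is proved in Sections \ref{sct:system} and \ref{sct:proof}. Section \ref{sct:imcf} is independent of these and contains the proof of Theorem \ref{thm:alternatives}.

\section{Reduction to a one-dimensional result} \label{sct:reduction}

The group $\mathrm{O}(n)$ acts isometrically on $\R^n \oplus S_0$ by $R \cdot (y, S) = (Ry, RSR^T)$. We call a map $u$ \emph{equivariant} if $u(Rx) = R \cdot u(x)$ for all $R$ and $x$. The map $g$ is equivariant, and so is the average
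\[
\bar{u}(x) = \int_{\mathrm{O}(n)} R^{-1} \cdot u(Rx) \, dR
\]
of any continuous map $u$ with respect to the normalised Haar measure. For $\omega \in \partial B$, the vectors fixed by the stabiliser of $\omega$ are spanned by $(\omega, 0)$ and $(0, Q(\omega))$. Hence every equivariant map has the form
\[
u(r\omega) = \bigl(f_1(r) \omega, f_2(r) Q(\omega)\bigr).
\]
We call $f = (f_1, f_2)$ its \emph{profile}. The boundary condition is $f(1) = (1, 1)$.

Set
\[
a = \frac{2n}{n - 1} \in (2, 4], \qquad M = \begin{pmatrix} 1 & 0 \\ 0 & a \end{pmatrix}, \qquad N(y) = \sqrt{y \cdot My} \quad \text{for } y \in \R^2.
\]
We have $|Q(\omega)| = 1$. For a unit vector $e \perp \omega$, we also have $DQ(\omega)e \perp Q(\omega)$ and $|DQ(\omega)e|^2 = a$. So if $u$ and $\phi$ have the profiles $f$ and $h$, then at the point $r\omega$,
\begin{equation} \label{eqn:products}
Du\,\omega \cdot D\phi\,\omega = f' \cdot h', \qquad Du\,e \cdot D\phi\,e = \frac{Mf \cdot h}{r^2}, \qquad Du\,\omega \cdot D\phi\,e = 0.
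\end{equation}
In particular,
\begin{equation} \label{eqn:norm}
|Du| = \max\{|f'|, b\}, \quad \text{where } b(r) = \frac{N(f(r))}{r},
\end{equation}
and $u$ is conformal where $|f'| = b$.

The limit will be characterised by the problem
\begin{equation} \label{eqn:descent}
rf' = Y(f), \quad f(1) = (1, 1), \quad \text{where } Y(y) = N(y) \frac{My}{|My|}
\end{equation}
and $Y(0) = 0$. As $Y$ is Lipschitz, there is a unique solution $f_\infty$ on $(0, 1]$. It is given by $f_\infty = \gamma \circ \rho$, where $\gamma(\rho) = (\rho, \rho^a)$ and $\rho = \rho(r)$ is defined by
\[
\log r = -\int_\rho^1 \sqrt{\frac{1 + a^2 \xi^{2a - 2}}{1 + a \xi^{2a - 2}}} \, \frac{d\xi}{\xi}.
\]
Note that $r/\rho$ is a positive, real analytic function of $\rho^{2a - 2} \in [0, 1]$. Therefore, the formula $\Phi(r\omega) = \rho(r)\omega$ defines a $C^1$-diffeomorphism of $\overline{B}$, which is real analytic if $n = 2$. The map with profile $f_\infty$ is
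\[
u_\infty = \bigl(\Phi, |\Phi|^{a - 2} Q(\Phi)\bigr).
\]
It is a conformal $C^1$-embedding. Its conformal factor $b_\infty = N(f_\infty)/r$ is strictly increasing, because $rb_\infty'/b_\infty = |Mf_\infty|/N(f_\infty) - 1 > 0$.

We treat both functionals at the same time, with the help of the following functions of a variable $q \in (0, q_1)$:
\begin{equation} \label{eqn:cases}
\begin{aligned}
&\text{for $E_p$:} & q_1 &= 1, & z &= 1, & \beta &= 1 - q; \\
&\text{for $\tilde{E}_p$:} & q_1 &= 2, & z &= q^{1/(p - 1)}, & \beta &= n - 1.
\end{aligned}
\end{equation}

\begin{proposition} \label{prp:conjugate}
In either case of \eqref{eqn:cases}, and for every $p \ge 2$, there exist smooth functions $f, P \colon (0, 1] \to (0, \infty)^2$ and $q \colon (0, 1] \to (0, q_1)$ such that $f(1) = (1, 1)$, the function $b = N(f)/r$ is bounded, and
\begin{equation} \label{eqn:conjugate}
f' = zb \frac{P}{|P|}, \qquad |P| = q r^{n - 1} b^{p - 1}, \qquad P' = \beta r^{n - 3} b^{p - 2} Mf.
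\end{equation}
As $p \to \infty$, the functions $f$ converge to $f_\infty$ uniformly in $(0, 1]$.
\end{proposition}

For $n = 2$, the functions $P_1$ and $P_2/2$ are the amplitudes of the two complex components of the conjugate map. We postpone the proof and first deduce the main results.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $u_p$ be the Lipschitz map with the profile $f$ from Proposition \ref{prp:conjugate}. To see that it is a minimiser, we use a calibration. Define
\[
\sigma = b^{p - 2} Du_p \, A, \quad \text{where } A = \frac{q}{z} \, \omega \otimes \omega + \frac{\beta}{n - 1} (I - \omega \otimes \omega).
\]
This field is bounded and satisfies $\sigma(Rx) R = R \cdot \sigma(x)$. Given $\phi \in C_0^\infty(B; \R^m)$, let $h$ be the profile of $\bar{\phi}$. Using \eqref{eqn:products} and \eqref{eqn:conjugate}, we compute
\[
\int_B \sigma : D\phi \, dx = \int_B \sigma : D\bar{\phi} \, dx = |\partial B| \int_0^1 (P \cdot h' + P' \cdot h) \, dr = 0,
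\]
because $P(r) \to 0$ as $r \to 0$ and $h(1) = 0$. By density, every $u \in W^{1, p}(B; \R^m)$ with boundary values $g$ satisfies
\begin{equation} \label{eqn:calibration}
\int_B \sigma : Du \, dx = \int_B \sigma : Du_p \, dx.
\end{equation}

In the case of $\tilde{E}_p$, we have $\sigma = Du_p (Du_p^T Du_p)^{p/2 - 1}$. So \eqref{eqn:calibration} is the Euler--Lagrange equation, and $u_p$ is the unique minimiser by strict convexity.

In the case of $E_p$, the map $u_p$ is conformal with $|Du_p| = b$. The matrix $A$ has positive eigenvalues $\lambda_i$ with sum $1$. If $e_i$ are corresponding orthonormal eigenvectors, then
\[
\sigma : Du = b^{p - 2} \sum_{i = 1}^n \lambda_i \, Du_p \, e_i \cdot Du \, e_i \le b^{p - 1} |Du|,
\]
with equality for $u = u_p$. Now \eqref{eqn:calibration} and H\"older's inequality give $E_p(u_p) \le E_p(u)$. If equality holds, then almost everywhere we have $|Du| = b$ and $Du \, e_i = Du_p \, e_i$ for all $i$. Hence $u = u_p$.

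The uniform convergence $u_p \to u_\infty$ follows from Proposition \ref{prp:conjugate}. To see that $u_\infty$ is absolutely minimising, consider a non-empty open set $V \subseteq B$ and a point $x_0 \in \overline{V}$ of maximal norm. Then $\Lip(u_\infty, V) \le b_\infty(|x_0|)$. Every punctured ball around $x_0$ is connected and meets both $V$ and its complement. So $x_0$ is a non-isolated point of $\partial V$. Since $Du_\infty(x_0)$ is conformal, it follows that $\Lip(u_\infty, \partial V) \ge b_\infty(|x_0|)$.

It remains to construct $v$. Define $X = (X_1, X_2)$ on $[0, 1]$ by
\[
X_2(\rho) = 8\rho^2(1 - \rho^2)^2, \qquad X_1(\rho) = -\rho(1 - \rho^2)^3 - a\rho^{a - 1} X_2(\rho).
\]
Then $\gamma' \cdot X = -\rho(1 - \rho^2)^3$. As $M\gamma = \rho\gamma'$, it follows that
\[
M\gamma \cdot X = -\rho^2(1 - \rho^2)^3.
\]
Furthermore, since $a(a - 1) \ge 2$ and $\rho^a \ge \rho^4$,
\[
\begin{split}
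\gamma' \cdot X' & = (\gamma' \cdot X)' - \gamma'' \cdot X = -(1 - \rho^2)^2 \bigl(1 - 7\rho^2 + 8a(a - 1)\rho^a\bigr) \\
& \le -(1 - \rho^2)^2 (1 - 7\rho^2 + 16\rho^4) \le -\frac{15}{64}(1 - \rho^2)^2.
\end{split}
\]
On the other hand, there is a constant $C$ such that $N(X) \le C\rho(1 - \rho^2)^2$ and $|X'| \le C(1 - \rho^2)$. Moreover, $N(\gamma)^2 \le 5\rho^2$ and $|\gamma'|^2 \le 17$. Expanding the squares, we find that for a sufficiently small $\epsilon > 0$, there exists $c > 0$ with
\[
\begin{aligned}
N(\gamma + \epsilon X)^2 & \le \bigl(1 - c(1 - \rho^2)^3\bigr) N(\gamma)^2, \\
|\gamma' + \epsilon X'|^2 & \le \bigl(1 - c(1 - \rho^2)^3\bigr) |\gamma'|^2
\end{aligned}
\]
in $[0, 1]$. The map with profile $(\gamma + \epsilon X) \circ \rho$ is
\[
v = u_\infty + \epsilon (1 - |\Phi|^2)^2 \Bigl(-\bigl(1 - |\Phi|^2 + 8a|\Phi|^a\bigr)\Phi, \, 8Q(\Phi)\Bigr).
\]
It belongs to $C^1(\overline{B}; \R^m)$ and agrees with $g$ on $\partial B$. By \eqref{eqn:norm},
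\[
|Dv|^2 \le \bigl(1 - c(1 - |\Phi|^2)^3\bigr) |Du_\infty|^2
\]
in $B \setminus \{0\}$, and by continuity also at $0$. As $Du_\infty$ does not vanish, this gives the strict inequality. If $n = 2$, then $a = 4$, and both maps are polynomials in $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:canonical}]
Suppose that $u$ is tight and $Lu(x) = L(|x|)$. The average $\bar{u}$ is an extension of $g$ with
\[
L\bar{u}(x) \le \int_{\mathrm{O}(n)} Lu(Rx) \, dR = Lu(x).
\]
Equality holds everywhere, as otherwise $\bar{u}$ would be tighter than $u$. Since tightness depends only on the local Lipschitz constant, $\bar{u}$ is tight as well. So we may assume that $u$ is equivariant. Let $f$ be its profile and $b = N(f)/r$. Then $L$ is upper semicontinuous, $b \le L$ in $(0, 1)$, and $|f'| \le L$ almost everywhere.

Given $r_0 \in (0, 1)$, we call a Lipschitz function $h \colon [r_0, 1] \to \R^2$ \emph{admissible} if $h(1) = (1, 1)$, $N(h) \le N(f)$, and $|h'| \le L$ almost everywhere. We extend such a function by $h(r) = r h(r_0)/r_0$ for $r < r_0$ and consider the map $v$ with this profile. Set
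\[
\lambda = \frac{N(h(r_0))}{r_0} \le b(r_0).
\]
Because $|y| \le N(y)$ for all $y \in \R^2$, formula \eqref{eqn:norm} shows that $Lv = \lambda$ in $B_{r_0}(0)$. Together with the semicontinuity of $L$, it also shows that $Lv \le Lu$ in $B \setminus B_{r_0}(0)$. If we had $L(r) > \lambda$ for some $r < r_0$, then $v$ would be tighter than $u$. Therefore,
\begin{equation} \label{eqn:admissible}
L(r) \le \frac{N(h(r_0))}{r_0} \quad \text{for all } r \in (0, r_0).
\end{equation}

First we choose $h = f$ and let $r_0 \searrow r$. This shows that $L = b$. In particular, $|f'| \le b$ at every point of differentiability in $(0, 1)$. Next we let $r \nearrow r_0$ in \eqref{eqn:admissible} and conclude that
\begin{equation} \label{eqn:no-gain}
N(h(r_0)) = N(f(r_0))
\end{equation}
for every admissible $h$.

Let $r_1 \in (0, 1)$ be a point where $f$ is differentiable. We claim that $r_1 f'(r_1) = Y(f(r_1))$. If $f(r_1) = 0$, then both sides vanish. Otherwise, let $\nu$ be the unit vector in the direction of $Mf(r_1)$, which is also the direction of $\nabla N(f(r_1))$. If the claim is false, then $\nu \cdot f'(r_1) < b(r_1)$. Set $h = f$ in $[r_1, 1]$ and
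\[
h(r) = f(r_1) - \nu \int_r^{r_1} b(\xi) \, d\xi \quad \text{for } r < r_1.
\]
The function $N(h) - N(f)$ vanishes at $r_1$, and its left derivative there is
\[
|\nabla N(f(r_1))| \bigl(b(r_1) - \nu \cdot f'(r_1)\bigr) > 0.
\]
Hence $N(h) < N(f)$ in $[r_0, r_1)$ for some $r_0 \in (0, r_1)$. Then $h$ is admissible, and we have a contradiction to \eqref{eqn:no-gain}.

Thus $f$ solves \eqref{eqn:descent}, and so $u = u_\infty$. But according to Theorem \ref{thm:limit}, this map is not tight.
\end{proof}

\section{An autonomous system for the conjugate function} \label{sct:system}

The equations \eqref{eqn:conjugate} are invariant under scaling in the domain and in the target. We can therefore express them in terms of $q$ and the slopes $s = f_2/f_1$ and $t = P_2/P_1$. Let a dot denote the derivative with respect to $\tau = \log r$, and set
\[
\alpha = \sqrt{\frac{1 + as^2}{1 + t^2}}, \qquad G = \frac{1 + ast}{\sqrt{(1 + as^2)(1 + t^2)}}.
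\]
We will see in the next section that it suffices to solve the system
\begin{equation} \label{eqn:system}
\begin{aligned}
\dot{s} & = z\alpha(t - s), \\
\dot{t} & = \frac{\beta}{q\alpha}(as - t), \\
\dot{q} & = \beta G - q\bigl(n - 1 + (p - 1)(zG - 1)\bigr).
\end{aligned}
\end{equation}
We work in the region
\[
D = \set{(s, t, q)}{0 < s < t < as, \ 0 < q < q_1}.
\]
The Cauchy--Schwarz inequality gives $G \le \sqrt{a}$. Furthermore,
\begin{equation} \label{eqn:G}
(G^2 - 1)(1 + as^2)(1 + t^2) = as(t - s) + t(as - t) + a(a - 1)s^2t^2.
\end{equation}
Thus $1 \le G \le 2$ in $\overline{D}$. Let $q_0 = 1/n$ in the case of $E_p$ and $q_0 = 1$ in the case of $\tilde{E}_p$.

\begin{lemma} \label{lem:orbit}
For every $p \ge 2$, the system \eqref{eqn:system} has a solution $(s, t, q) \colon (-\infty, 0] \to D$ with $s(0) = 1$ that converges exponentially to $(0, 0, q_0)$ as $\tau \to -\infty$. It satisfies $q \ge 1/(n + 3p)$.
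\end{lemma}

\begin{proof}
In both cases, $z = 1$ and $\beta/q = n - 1$ at $q = q_0$. Hence $(0, 0, q_0)$ is an equilibrium. As $G = 1 + O(s^2 + t^2)$ and $(n - 1)a = 2n$, the linearisation at this point is given by the matrix
\[
\begin{pmatrix} -1 & 1 & 0 \\ 2n & 1 - n & 0 \\ 0 & 0 & -n \end{pmatrix}.
\]
Its eigenvalues are $1$, $-n - 1$, and $-n$, and $(1, 2, 0)$ is an eigenvector for the first of them. The unstable manifold theorem provides a solution that converges exponentially to the equilibrium as $\tau \to -\infty$, with $s > 0$ and $t/s \to 2$. Since $1 < 2 < a$, it lies in $D$ when $-\tau$ is large.

While the solution is in $D$, the function $s$ increases. Moreover, as $\beta G \ge 1 - q$ and $zG \le 4$, we have
\[
\dot{q} \ge 1 - (n + 3p)q.
\]
Because $q_0 > 1/(n + 3p)$, this yields the lower bound for $q$. At a point of $\overline{D}$ with $q = q_1$, we have
\[
\dot{q} = -(n - 1) - (p - 1)(G - 1) < 0
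\]
in the case of $E_p$, and
\[
\dot{q} = (n - 1)(G - 2) - 2(p - 1)(zG - 1) < 0
\]
in the case of $\tilde{E}_p$. Hence $q$ cannot reach $q_1$. If $t = s > 0$ and $q < q_1$, then $\dot{t} - \dot{s} > 0$. If $t = as > 0$, then $a\dot{s} - \dot{t} > 0$. It follows that the solution exists and remains in $D$ for as long as $s$ is bounded.

Suppose that $s < 1$ for all $\tau$. Then the $\omega$-limit set is a non-empty, invariant subset of $\overline{D}$, on which $s$ is a positive constant and $q > 0$. On this set, the first equation gives $t = s$, and the second then gives $\beta = 0$. This is possible only for $E_p$ and only if $q \equiv 1$, which contradicts the third equation. Therefore, $s$ attains the value $1$. After a translation in $\tau$, it does so at $\tau = 0$.
\end{proof}

\section{Proof of Proposition \ref{prp:conjugate}} \label{sct:proof}

We regard the solution from Lemma \ref{lem:orbit} as a function of $r = e^\tau \in (0, 1]$. Define $f_1$ by $\dot{f}_1 = z\alpha f_1$ and $f_1(1) = 1$, and set $f_2 = sf_1$. Then $f(1) = (1, 1)$. We write
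\[
e = \frac{(1, t)}{\sqrt{1 + t^2}}, \qquad e^\perp = \frac{(-t, 1)}{\sqrt{1 + t^2}}.
\]
The first equation in \eqref{eqn:system} implies that $\dot{f} = z\alpha f_1 (1, t) = zN(f)e$. That is, $f' = zbe$. Furthermore,
\begin{equation} \label{eqn:decomposition}
\frac{Mf}{N(f)} = \frac{(1, as)}{\sqrt{1 + as^2}} = Ge + \frac{as - t}{\alpha(1 + t^2)} \, e^\perp.
\end{equation}
Consequently,
\begin{equation} \label{eqn:b}
\frac{\dot{b}}{b} = zG - 1.
\end{equation}
The right-hand side decays exponentially as $\tau \to -\infty$, so $b$ is bounded.

Now set $P = qr^{n - 1} b^{p - 1} e$. As $\dot{e} = \dot{t} e^\perp/(1 + t^2)$, we obtain
\[
\dot{P} = r^{n - 1} b^{p - 1} \left(\Bigl(\dot{q} + q\bigl(n - 1 + (p - 1)(zG - 1)\bigr)\Bigr) e + \frac{q\dot{t}}{1 + t^2} \, e^\perp\right).
\]
By \eqref{eqn:system} and \eqref{eqn:decomposition}, this equals $\beta r^{n - 1} b^{p - 1} Mf/N(f)$. We have thus verified all the equations in \eqref{eqn:conjugate}.

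In order to study the limit $p \to \infty$, we apply the logarithmic transformation. Let
\[
w_p = \frac{\log |P|}{1 - p}.
\]

\begin{lemma} \label{lem:log}
For every $r_0 \in (0, 1)$, there exists $c > 0$ with the following property. If $\delta \in (0, 1 - r_0)$, then for all sufficiently large $p$,
\[
w_p(r - \delta) - w_p(r) \ge c\delta \quad \text{for all } r \in [r_0 + \delta, 1].
\]
\end{lemma}

\begin{proof}
Since $1/(n + 3p) \le q \le 2$, we know that $z \to 1$ uniformly and that
\[
w_p + \log b = \frac{\log(qr^{n - 1})}{1 - p} \to 0
\]
uniformly in $[r_0, 1]$. It therefore suffices to find a positive lower bound for $(\log b)'$ in $[r_0, 1]$ that is uniform for large $p$.

We have $z \le 2$, $\alpha \le \sqrt{5}$, and $t - s \le 3s$. Hence
\begin{equation} \label{eqn:s}
0 < \dot{s} \le 14 s,
\end{equation}
which implies that $s(r) \ge r^{14}$. Because $s < t \le 4$, identity \eqref{eqn:G} then shows that $G - 1$ is bounded below in $[r_0, 1]$ by a positive constant independent of $p$. The required bound follows from \eqref{eqn:b} and the convergence $z \to 1$.
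\end{proof}

This information about the size of $P$ determines its direction.

\begin{lemma} \label{lem:direction}
As $p \to \infty$, the function $as - t$ converges to $0$ locally uniformly in $(0, 1]$.
\end{lemma}

\begin{proof}
Fix $r_0$ and $\delta$ as in Lemma \ref{lem:log}, and let $r \in [r_0 + \delta, 1]$. As $P_1 \le |P| \le \sqrt{17} P_1$, that lemma gives
\[
\frac{P_1(r - \delta)}{P_1(r)} \le \sqrt{17} \, e^{-(p - 1)c\delta}
\]
for large $p$. According to \eqref{eqn:conjugate}, we have $P_2' = asP_1'$ and $P_1' > 0$. Since $s$ is increasing and $P_2 > 0$, it follows that
\[
t(r) P_1(r) = P_2(r) \ge as(r - \delta) \bigl(P_1(r) - P_1(r - \delta)\bigr).
\]
Moreover, $s(r) - s(r - \delta) \le 14\delta/r_0$ by \eqref{eqn:s}. Therefore,
\[
0 < as(r) - t(r) \le \frac{14a\delta}{r_0} + a\sqrt{17} \, e^{-(p - 1)c\delta}.
\]
We first let $p \to \infty$ and then $\delta \to 0$.
\end{proof}

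Lemma \ref{lem:direction} means that $e - Mf/|Mf| \to 0$ locally uniformly. The components of $f$ are positive and increasing, so $|f| \le \sqrt{2}$. Hence
\[
rf' - Y(f) = N(f) \left(ze - \frac{Mf}{|Mf|}\right) \to 0
\]
locally uniformly in $(0, 1]$. Since $Y$ is Lipschitz and $f(1) = f_\infty(1)$, Gr\"onwall's inequality implies that $f \to f_\infty$ locally uniformly in $(0, 1]$. Finally, we have $|f| \le |f(r_0)|$ in $(0, r_0]$, and $f_\infty(r_0) \to 0$ as $r_0 \to 0$. So the convergence is uniform, and Proposition \ref{prp:conjugate} is proved.

\section{The inverse mean curvature flow and the alternative notions} \label{sct:imcf}

We now consider a smooth $\infty$-harmonic function $u$ in the plane, i.e., a solution of $\nabla u \cdot \nabla |\nabla u|^2 = 0$. Where $\nabla u \neq 0$, set $w = -\log |\nabla u|$. Then $\nabla u \cdot \nabla w = 0$. Differentiating $\nabla u/|\nabla u|$ along a streamline, we find that the curvature vector of the streamline is $-\nabla w$. Thus its curvature is $\kappa = |\nabla w|$. Where $\kappa \neq 0$, the streamlines are the level sets of $w$ and move with speed $1/\kappa$. This is the inverse mean curvature flow in the form observed in \cite{Moser:22}.

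The area swept out by the flow is therefore unevenly distributed along a streamline unless $\kappa$ is constant on it. We can use this to decrease the distribution function of $|\nabla u|$.

\begin{proposition} \label{prp:distribution}
Under the assumptions of Theorem \ref{thm:alternatives}, there exists a Lipschitz function $v$, equal to $u$ outside a compact subset of $\Omega$, such that \eqref{eqn:distribution} holds for all $t > 0$, with strict inequality for all $t$ in some open interval.
\end{proposition}

\begin{proof}
There is a point where $\kappa > 0$ and $\nabla u \cdot \nabla \kappa \neq 0$. Near this point, $(\xi, \eta) = (u, w)$ are orthogonal coordinates, and the area element is
\[
\frac{d\xi \, d\eta}{|\nabla u| |\nabla w|} = \mu \, d\xi \, d\eta, \quad \text{where } \mu = \frac{e^\eta}{\kappa}.
\]
Choose a compact coordinate rectangle $J \times [\eta_0, \eta_1]$ on which $\partial \mu/\partial \xi \neq 0$. Choose a smooth function $\zeta$, supported in the interior of $J$, such that
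\begin{equation} \label{eqn:zeta}
\int_J \zeta'(\xi) \mu(\xi, \eta) \, d\xi = -\int_J \zeta(\xi) \frac{\partial \mu}{\partial \xi}(\xi, \eta) \, d\xi \le -1
\end{equation}
for all $\eta \in [\eta_0, \eta_1]$. Let $\chi(\eta) = (\eta - \eta_0)^3 (\eta_1 - \eta)^3$. For a small $\epsilon > 0$, define $v = u + \epsilon \zeta(\xi) \chi(\eta)$ in the rectangle and $v = u$ elsewhere.

In the rectangle, we compute
\[
|\nabla v|^2 = e^{-2\eta} (1 + \epsilon \zeta' \chi)^2 + \epsilon^2 \zeta^2 (\chi')^2 \kappa^2.
\]
As $(\chi')^2 \le C\chi$, the function $W = -\log |\nabla v|$ satisfies
\begin{equation} \label{eqn:W}
W = \eta - \epsilon \zeta'(\xi) \chi(\eta) + O(\epsilon^2 \chi(\eta)).
\end{equation}
Moreover, $\partial W/\partial \eta > 0$ if $\epsilon$ is small, and $W = \eta$ when $\eta \in \{\eta_0, \eta_1\}$. So for $\theta \notin (\eta_0, \eta_1)$, the sets $\{|\nabla v| \ge e^{-\theta}\}$ and $\{|\nabla u| \ge e^{-\theta}\}$ coincide.

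For $\theta \in (\eta_0, \eta_1)$, the part of $\{W \le \theta\}$ in the rectangle has the form $\{\eta \le y(\xi, \theta)\}$. By \eqref{eqn:W}, we have $|y - \theta| \le C\epsilon \chi(y)$. As $\chi$ is Lipschitz, this implies that $\chi(y) = (1 + O(\epsilon)) \chi(\theta)$. Hence
\[
y(\xi, \theta) = \theta + \epsilon \zeta'(\xi) \chi(\theta) + O(\epsilon^2 \chi(\theta)),
\]
uniformly in $\xi$ and $\theta$. Using \eqref{eqn:zeta}, we obtain
\[
\begin{split}
|\{|\nabla v| \ge e^{-\theta}\}| - |\{|\nabla u| \ge e^{-\theta}\}| & = \int_J \int_\theta^{y(\xi, \theta)} \mu \, d\eta \, d\xi \\
& \le (-\epsilon + C\epsilon^2) \chi(\theta).
\end{split}
\]
If $\epsilon$ is small enough, this is negative for all $\theta \in (\eta_0, \eta_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alternatives}]
The function $v$ from Proposition \ref{prp:distribution} is measure-tighter than $u$. Integrating \eqref{eqn:distribution} against $pt^{p - 1}$, we also see that $E_p(v) < E_p(u)$ for every $p \ge 1$. Thus $u$ is neither measure-tight nor $L^p$-tight.

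Let $\tilde{u}$ be any other extension of $u|_{\partial \Omega}$. By Jensen's theorem \cite{Jensen:93}, the only absolutely minimising extension is the $\infty$-harmonic one. So there is an open set $V \subseteq \Omega$ with
\[
K = \Lip(\tilde{u}, \partial V) < \Lip(\tilde{u}, V).
\]
Then $\|\nabla \tilde{u}\|_{L^\infty(V)} > K$. Otherwise, we could split any segment with endpoints in $V$ at its first and last points on $\partial V$, if it has any, and conclude that $\Lip(\tilde{u}, V) \le K$.

Let $\tilde{v}$ be a $K$-Lipschitz extension of $\tilde{u}|_{\partial V}$ in $V$, and let $\tilde{v} = \tilde{u}$ elsewhere. This is again an extension of $u|_{\partial \Omega}$. For every $t > K$, we have
\[
\{|\nabla \tilde{v}| \ge t\} = \{|\nabla \tilde{u}| \ge t\} \setminus V
\]
up to a null set. Hence $\tilde{v}$ is measure-tighter than $\tilde{u}$. Furthermore,
\[
E_p(\tilde{u}) - E_p(\tilde{v}) \ge \int_V |\nabla \tilde{u}|^p \, dx - K^p |V| > 0
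\]
for all sufficiently large $p$. So $\tilde{u}$ is neither measure-tight nor $L^p$-tight.
\end{proof}

\end{document}
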